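# Tameness without large cardinals, and the exact strength of tameness

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We use standard terminology for abstract elementary classes (AECs). Without amalgamation, equality of Galois types is the transitive closure of "identified in an amalgam". We write $S(M)$ for the set of 1-types over $M$. An AEC is *stable in* $\lambda$ if $|S(M)|\le\lambda$ whenever $|M|=\lambda$. It is *$<\kappa$-tame* if distinct types over any model differ over a strong submodel of size $<\kappa$. *$\theta$-tame* means $<\theta^+$-tame, and *tame* means $<\kappa$-tame for some $\kappa$.

A cardinal $\kappa>\sigma$ is *$\sigma^+$-strongly compact* if for every set $I$ there is a fine $\sigma^+$-complete ultrafilter on $P_\kappa(I)$. An uncountable limit cardinal $\kappa$ is *almost strongly compact* if this holds for all infinite $\sigma<\kappa$.

### Previous results

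Generalizing Boney [Bo], Lieberman and Rosický [LR, Theorem 5.2] proved that a proper class of strongly compact cardinals makes every accessible category with concrete directed colimits tame. Brooke-Taylor and Rosický [BTR] weakened the hypothesis to almost strongly compact cardinals.

Building on Shelah [Sh4], Boney and Unger [BU] proved a converse: if $\sigma^{\aleph_0}=\sigma$ and all AECs with Löwenheim–Skolem number $\sigma$ are $<\kappa$-tame, then $\kappa$ is $\sigma^+$-strongly compact. This characterizes almost strong compactness for those $\kappa$ with $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$. Boney and Lieberman [BL] gave level-by-level versions, also under arithmetic hypotheses.

So the large cardinals can be removed only by restricting the classes. Boney and Unger note that their examples are unstable, and leave open whether stability implies tameness in ZFC. The recent stable example in [HMW] fails $<\aleph_0$-tameness but is $\aleph_0$-tame.

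Without large cardinals, tameness is known for universal classes (see [V1]) and excellent classes [GK]. Forms of it follow from categoricity [Sh3, SV]. Vasey [V2] obtains it for saturated models, across one successor step, from weak diamond and two good frames.

### New results

An AEC *admits intersections* [BS] if, for all $A\subseteq N$, the intersection $\mathrm{cl}^N(A)$ of the strong submodels of $N$ containing $A$ is a strong submodel. The examples of [BU] have this property.

Let $\Phi$ be weak diamond [DS] on all stationary sets:

> For every regular uncountable $\mu$, stationary $E\subseteq\mu$ and $c:2^{<\mu}\to2$, there is $w:\mu\to2$ such that for every $x\in2^\mu$ the set $\{\alpha\in E:c(x|\alpha)=w(\alpha)\}$ is stationary.

By Jensen's diamond theorem, $\Phi$ holds in $L$. It therefore has no large cardinal strength.

**Theorem A.** Assume $\Phi$. Let $\mathcal K$ be an AEC admitting intersections, let $\theta\ge\mathrm{LS}(\mathcal K)$, and suppose that either

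- **(a)** $\theta=\aleph_0$, or
- **(b)** $\mathcal K$ has amalgamation, joint embedding and no maximal models, and is $\theta$-superstable (recalled in §3).

If $\theta$-tameness fails over a model $M$ of least possible size $\lambda$, then $\lambda$ is regular and $|S(M)|=2^\lambda$.

In particular, **if $\mathcal K$ is stable in all regular cardinals above $\theta$, then $\mathcal K$ is $\theta$-tame.**

The conclusion covers all models of all sizes. Case (a) does not assume amalgamation.

**Theorem B (ZFC).** For every infinite $\sigma$ there are AECs $\mathcal L_\sigma$ and $\mathcal S_\sigma$ with Löwenheim–Skolem number $\sigma$ such that:

- $\mathcal L_\sigma$ has amalgamation and joint embedding, and admits intersections;
- $\mathcal S_\sigma$ is stable in every cardinal $\ge\sigma$;

and the following are equivalent for every $\kappa>\sigma$:

1. $\kappa$ is $\sigma^+$-strongly compact.
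2. Every AEC with Löwenheim–Skolem number at most $\sigma$ is $<\kappa$-tame.
3. $\mathcal L_\sigma$ is $<\kappa$-tame.
4. $\mathcal S_\sigma$ is $<\kappa$-tame.

For regular $\kappa$ they are also equivalent to:

5. Every $\sigma^+$-accessible category with concrete directed colimits whose $\sigma^+$-presentable objects have a skeleton with at most $2^\sigma$ morphisms is $\kappa$-tame in the sense of [LR].

The implications from (1) use known ultraproduct arguments. The new content is in the converses, which have these consequences.

- The arithmetic hypothesis of [BU] is unnecessary. An uncountable limit cardinal $\kappa$ is almost strongly compact iff every AEC with $\mathrm{LS}<\kappa$ is $<\kappa$-tame.
- All AECs with $\mathrm{LS}=\aleph_0$ are tame iff there is an $\omega_1$-strongly compact cardinal.
- Stability alone does not imply tameness in ZFC, which answers the stability question of [BU] for general AECs. Tameness of the classes stable in all cardinals $\geq\mathrm{LS}$ is equivalent to tameness of all AECs.

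In $L$ there is no $\omega_1$-strongly compact cardinal. Thus $\mathcal S_{\aleph_0}$ and $\mathcal L_{\aleph_0}$ show that neither intersections nor stability can be omitted from the last sentence of Theorem A in case (a).

I do not know whether $\Phi$ is necessary in Theorem A, or whether amalgamation can replace intersections. The class $\mathcal S_\sigma$ does not have amalgamation.

**Sources of the method.** We identify the types that agree locally with a given type with torsors under an inverse system of automorphism groups. We then prove a nonabelian analogue of Shelah's theorem that Whitehead groups are free in $L$ [Sh1, EM]. The regular step adapts the usual weak diamond argument; compare also [Sh2]. The singular step adapts Hodges' proof [Ho] of Shelah's singular compactness theorem. The coding in $\mathcal L_\sigma$ descends from [BS, Sh4, BU].

## 2. Inverse systems of groups

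Fix an infinite cardinal $\theta$ and assume $\Phi$.

A *system* on a set $\Lambda$ is an inverse system of groups $G(s)$, each of size at most $2^\theta$, indexed by the finite $s\subseteq\Lambda$. Restriction to $u\subseteq s$ is written $g\mapsto g|u$. For $Y\subseteq\Lambda$, let $G(Y)$ be the inverse limit over the finite subsets of $Y$.

Write $X\sqsubseteq Y$ if $X\subseteq Y$ and $G(Y)\to G(X)$ is onto. This relation is transitive. Also, $X\subseteq Y\subseteq Y'$ and $X\sqsubseteq Y'$ imply $X\sqsubseteq Y$.

For $X\subseteq\Lambda$ define the system $G^X$ by $G^X(s)=\ker(G(s)\to G(s\cap X))$. Then
$$G^X(Y)=\ker\bigl(G(Y)\to G(Y\cap X)\bigr).$$

A *torsor* on $Y$ is an inverse system of nonempty sets $T(s)$, for finite $s\subseteq Y$, with simply transitive right $G(s)$-actions compatible with restriction. Its *sections* over $Z\subseteq Y$ are the elements of the inverse limit $T(Z)$. It is *trivial on* $Z$ if $T(Z)\neq\emptyset$, in which case $G(Z)$ acts simply transitively on $T(Z)$.

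A *chain* is a continuous increasing sequence of limit length. If $|Y|=\mu$ is regular and uncountable, a *filtration* of $Y$ is a chain $(Y_\alpha)_{\alpha<\mu}$ of sets of size $<\mu$ with union $Y_\mu=Y$. It is *sound at* a limit $\delta\le\mu$ if every torsor on $Y_\delta$ that is trivial on all $Y_\alpha$, $\alpha<\delta$, is trivial. Soundness at limits is preserved by thinning the filtration to a club.

An *operator* on $\Lambda$ is a map $F:[\Lambda]^{<\omega}\to[\Lambda]^{\le\theta}$. A set $Z$ is *$F$-closed* if $F(s)\subseteq Z$ for all finite $s\subseteq Z$. If $Y$ is $F$-closed of regular size $>\theta$, then club many members of any filtration of $Y$ are $F$-closed.

**Lemma 2.1.** Let $(X_\alpha)$ be a chain with union $X$ and $X_\alpha\sqsubseteq X_{\alpha+1}$ for all $\alpha$.

1. $X_\alpha\sqsubseteq X$ for all $\alpha$, and a torsor trivial on every $X_\alpha$ is trivial on $X$.
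2. Suppose that $Z\subseteq X$, that $Z\cap X_0\sqsubseteq X_0$, and that every map $G^{X_\alpha}(X_{\alpha+1})\to G^{X_\alpha}(Z\cap X_{\alpha+1})$ is onto. Then $Z\sqsubseteq X$.

*Proof.* (1) If $T$ is trivial on every $X_\alpha$, each map $T(X_{\alpha+1})\to T(X_\alpha)$ is onto. Extend any section step by step, taking unions at limits. This applies in particular to $T=G$.

(2) Given $g\in G(Z)$, we build compatible $h_\alpha\in G(X_\alpha)$ agreeing with $g$ on $Z\cap X_\alpha$. The initial and limit steps are immediate. Given $h_\alpha$, extend it to $h\in G(X_{\alpha+1})$. On $Z\cap X_{\alpha+1}$, the element $h^{-1}g$ belongs to $G^{X_\alpha}$. Lift it to $k\in G^{X_\alpha}(X_{\alpha+1})$ and put $h_{\alpha+1}=hk$. ∎

**Lemma 2.2.** Let $|Y|=\mu>\theta$ be regular, and let $(Y_\alpha)$ be a filtration sound at all limits $\delta<\mu$. Then either $Y_\alpha\sqsubseteq Y$ for club many $\alpha$, or there are $2^\mu$ pairwise nonisomorphic torsors on $Y$.

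*Proof.* Let $E$ be the set of $\alpha$ such that $Y_\alpha\not\sqsubseteq Y_\beta$ for some $\beta\in(\alpha,\mu)$. If $E$ is nonstationary, Lemma 2.1(1) gives the first alternative.

Otherwise, after thinning to a club, $E$ is stationary and $Y_\alpha\not\sqsubseteq Y_{\alpha+1}$ for $\alpha\in E$. For $\alpha\in E$ choose $g_\alpha\in G(Y_\alpha)$ that does not extend to $Y_{\alpha+1}$. For $\alpha\notin E$ put $g_\alpha=1$.

Given a torsor $T$ on $Y_\alpha$ with a section $t$, extend it to a torsor $T[t]$ on $Y_{\alpha+1}$ as follows. For $s\not\subseteq Y_\alpha$ put $T[t](s)=G(s)$. Restriction from such an $s$ to $u$ sends $g$ to $t_u\cdot(g|u)$ if $u\subseteq Y_\alpha$, and to $g|u$ otherwise. The section $t$ extends to $T[t]$ by taking the value $1$ at the new indices. Hence $tg$ extends to $T[t]$ iff $g$ extends to an element of $G(Y_{\alpha+1})$.

For $\eta\in2^\alpha$ and $\alpha\le\mu$ we define a torsor $T_\eta$ on $Y_\alpha$, with underlying sets $G(s)$. When $\alpha<\mu$ we also choose a section $t_\eta$. Start with $G$ on $Y_0$, and put
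$$T_{\eta0}=T_\eta[t_\eta],\qquad T_{\eta1}=T_\eta[t_\eta g_\alpha].$$
At limits take unions. Soundness supplies a section at each limit below $\mu$.

For $\alpha\in E$ and $\eta\in 2^\alpha$, the section $t_\eta$ extends to $T_{\eta0}$ but not to $T_{\eta1}$. Therefore
$$\text{no isomorphism }T_{\eta0}\to T_{\eta1}\text{ is the identity on }T_\eta.\tag{$*$}$$

An isomorphism $h:T_\eta\to T_\nu$ is determined by the elements $h_s(1)\in G(s)$, each of which can be coded by a subset of $\theta$. Since $\theta<\mu$, we can code triples $(\eta,\nu,h)$ of length $\mu$ by elements $x\in2^\mu$ so that, for $\alpha$ in a fixed club $D$, the sequence $x|\alpha$ codes $(\eta|\alpha,\nu|\alpha,h|Y_\alpha)$. Give $x|\alpha$ colour $0$ if $h|Y_\alpha$ extends to an isomorphism $T_{(\eta|\alpha)0}\to T_{(\nu|\alpha)0}$. Give all other sequences colour $1$.

Split $E\cap D$ into stationary sets $E_\xi$, $\xi<\mu$. Let $w_\xi$ be given by $\Phi$ for $E_\xi$ and this colouring. For $A\subseteq\mu$, put $\eta_A(\alpha)=1-w_\xi(\alpha)$ if $\alpha\in E_\xi$ with $\xi\in A$, and $\eta_A(\alpha)=0$ otherwise.

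Suppose that $\xi\in A\setminus B$ and that $h:T_{\eta_A}\to T_{\eta_B}$ is an isomorphism. Choose $\alpha\in E_\xi$ at which $w_\xi$ predicts the colour of $(\eta_A,\eta_B,h)$. Note that $\eta_B(\alpha)=0$.

- If the colour is $1$, then $\eta_A(\alpha)=0$, and $h|Y_{\alpha+1}$ shows that the colour is $0$.
- If the colour is $0$, then $\eta_A(\alpha)=1$. So $h|Y_\alpha$ extends to isomorphisms from both $T_{(\eta_A|\alpha)0}$ and $T_{(\eta_A|\alpha)1}$ onto $T_{(\eta_B|\alpha)0}$. This contradicts $(*)$.

Thus the $T_{\eta_A}$ are pairwise nonisomorphic. ∎

Call $G$ *sound* if there is an operator $F$ such that every $F$-closed set of regular size $\mu>\theta$ has a filtration sound at all limits $\delta\le\mu$. The restriction of $G$ to an $F$-closed set is then sound too.

Call $G$ *flabby* if there is an operator all of whose closed sets $Z$ satisfy $Z\sqsubseteq\Lambda$.

**Lemma 2.3.** If $G$ is sound, $X\sqsubseteq\Lambda$, and the restriction of $G$ to $X$ is flabby, then $G^X$ is sound.

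*Proof.* Let $F$ witness soundness and let $F'$ witness flabbiness on $X$. Put $F''(s)=F(s)\cup F'(s\cap X)$. If $Y$ is $F''$-closed, then $Y\cap X\sqsubseteq X\sqsubseteq\Lambda$, so $Y\cap X\sqsubseteq Y$.

Let $T$ be a $G^X$-torsor on such a $Y$. Form the induced $G$-torsor
$$T'(s)=\bigl(T(s)\times G(s)\bigr)\big/\bigl((tk,g)\sim(t,kg)\text{ for }k\in G^X(s)\bigr),$$
which contains $T$. For $s\subseteq Y\cap X$ the set $T(s)$ is a singleton, and these singletons form a section $t^0\in T'(Y\cap X)$. For any $s$, the set $T(s)$ is contained in the fibre of $T'(s)\to T'(s\cap X)$ over $t^0_{s\cap X}$. Both are single $G^X(s)$-orbits, so they are equal.

If $T'$ is trivial, then it has a section extending $t^0$, because $Y\cap X\sqsubseteq Y$. That section is a section of $T$. So $T$ is trivial whenever $T'$ is.

Now take an $F''$-closed set of regular size $>\theta$ and a filtration of it that is sound for $G$. Thin the filtration so that all its members are $F''$-closed. By the preceding paragraph it is sound for $G^X$. ∎

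**Theorem 2.4.** Every sound system is flabby.

*Proof.* We use induction on $\lambda=|\Lambda|$, for all systems at once. If $\lambda\le\theta$, use the operator with constant value $\Lambda$.

Let $\lambda>\theta$, and let "closed" refer to an operator witnessing soundness. The induction hypothesis and Lemma 2.3 provide:

- for closed $X$ of size $<\lambda$, an operator $F_X$ witnessing that $G$ is flabby on $X$;
- for closed $X\sqsubseteq X'$ of size $<\lambda$, an operator $F_{X,X'}$ witnessing that $G^X$ is flabby on $X'$.

**Claim.** $\Lambda$ is the union of a chain $(X_\alpha)$ of closed sets of size $<\lambda$ with $X_\alpha\sqsubseteq X_{\alpha+1}$.

The Claim implies the theorem. Let $F^*(s)$ be the union of $F_{X_0}(s\cap X_0)$ and the finitely many sets $F_{X_\alpha,X_{\alpha+1}}(u)$ for which $s$ meets $X_{\alpha+1}\setminus X_\alpha$ and $u\subseteq s\cap X_{\alpha+1}$. Let $Z$ be $F^*$-closed. Then $Z\cap X_0\sqsubseteq X_0$. If $Z$ meets $X_{\alpha+1}\setminus X_\alpha$, then $Z\cap X_{\alpha+1}$ is $F_{X_\alpha,X_{\alpha+1}}$-closed. If it does not, then $G^{X_\alpha}(Z\cap X_{\alpha+1})$ is trivial. So Lemma 2.1(2) gives $Z\sqsubseteq\Lambda$.

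*Proof of the Claim for regular $\lambda$.* Take a filtration of $\Lambda$ by closed sets that is sound at all limits $\delta\le\lambda$. The torsors constructed in the second alternative of Lemma 2.2 are trivial on every member of the filtration. By soundness at $\lambda$ they would all be trivial, hence isomorphic. So the first alternative holds, and it gives the chain.

*Proof of the Claim for singular $\lambda$.* For $\theta\le\kappa<\lambda$, call a closed set $X$ of size $\kappa$ *$\kappa$-good* if $X\sqsubseteq X'$ for every closed $X'\supseteq X$ of size $\kappa$.

Every set of size at most $\kappa$ lies in a $\kappa$-good set. Otherwise we could build a chain $(Y_\alpha)_{\alpha<\kappa^+}$ of closed sets of size $\kappa$ with $Y_\alpha\not\sqsubseteq Y_{\alpha+1}$ for all $\alpha$. Its union $Y$ is closed and has size $\kappa^+<\lambda$. Some $Y_\alpha$ is $F_Y$-closed, so $Y_\alpha\sqsubseteq Y$, a contradiction.

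Identify $\Lambda$ with $\lambda$ and let $\rho=\operatorname{cf}\lambda$. Choose a continuous increasing sequence of cardinals $(\kappa_i)_{i<\rho}$ cofinal in $\lambda$, with $\kappa_0\ge\theta+\rho$. By recursion on $n<\omega$, simultaneously for all $i<\rho$, we choose $\kappa_i$-good sets
$$X^i_n=\{x^i_{n,\xi}:\xi<\kappa_i\}.$$
They will increase with $n$, so $X^i_n\sqsubseteq X^i_{n+1}$. Write $F^i_0=F_{X^i_0}$ and $F^i_{n+1}=F_{X^i_n,X^i_{n+1}}$. We require $\kappa_i\subseteq X^i_0$, and we require $X^i_{n+1}$ to contain

- (i) $x^j_{n,\xi}$ for all $j<\rho$ and $\xi<\min(\kappa_i,\kappa_j)$;
- (ii) $F^{i+1}_m(s)$ for all $m\le n$ and all finite $s\subseteq X^i_n\cap X^{i+1}_m$.

These requirements involve at most $\kappa_i$ elements.

Put $X^i=\bigcup_nX^i_n$. These sets are closed, have size $\kappa_i$, and cover $\Lambda$. By (i) they increase with $i$. They are also continuous in $i$: if $i$ is a limit and $\xi<\kappa_i$, then $\xi<\kappa_j$ for some $j<i$, and so $x^i_{n,\xi}\in X^j_{n+1}$.

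By (ii), $X^i\cap X^{i+1}_m$ is $F^{i+1}_m$-closed for every $m$. Lemma 2.1(2), applied to the chain $(X^{i+1}_m)_{m<\omega}$, gives $X^i\sqsubseteq X^{i+1}$. ∎

## 3. Proof of Theorem A

### Types as torsors

We use these standard properties of AECs admitting intersections ([BS, 1.3], [V1, §2]).

- Closures commute with strong embeddings and directed unions, and $|\mathrm{cl}(A)|\le|A|+\mathrm{LS}(\mathcal K)$.
- $\mathrm{tp}(a/M;N)=\mathrm{tp}(b/M;N')$ iff there is an isomorphism $\mathrm{cl}^N(Ma)\to\mathrm{cl}^{N'}(Mb)$ fixing $M$ pointwise and sending $a$ to $b$.

Fix $M$ and $p=\mathrm{tp}(a/M;N)$. For $Y\subseteq M$ put $M_Y=\mathrm{cl}^M(Y)$ and $P_Y=\mathrm{cl}^N(Ya)$. We write $q|Y$ for $q|M_Y$.

For finite $s\subseteq M$, let $G(s)$ be the group of automorphisms of $P_s$ that fix $M_s\cup\{a\}$ pointwise. Such an automorphism maps $P_u$ onto itself for every $u\subseteq s$. Hence $G$ is a system on $M$, and $G(Y)$ is the automorphism group of $P_Y$ over $M_Y\cup\{a\}$.

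Suppose $q=\mathrm{tp}(b/M_Y;Q)$ satisfies $q|s=p|s$ for all finite $s\subseteq Y$. Put $Q_Z=\mathrm{cl}^Q(Zb)$. Let $T_q(s)$ be the set of isomorphisms $P_s\to Q_s$ over $M_s$ sending $a$ to $b$. Then $T_q$ is a torsor on $Y$, and up to isomorphism it depends only on $q$. Its sections over $Z$ are the isomorphisms $P_Z\to Q_Z$ over $M_Z$ sending $a$ to $b$. Therefore
$$T_q\text{ is trivial on }Z\iff q|Z=p|Z.$$

**Lemma 3.1.** Every torsor $T$ on $Y$ is isomorphic to some $T_q$.

*Proof.* Choose $t_s\in T(s)$ for each $s$. For $u\subseteq s$ define $g_{us}\in G(u)$ by $t_s|u=t_ug_{us}$. Then $g_{uv}=g_{us}\,(g_{sv}|u)$ whenever $u\subseteq s\subseteq v$. So the strong embeddings
$$P_u\xrightarrow{\,g_{us}^{-1}\,}P_u\subseteq P_s$$
form a directed system. Let $Q\in\mathcal K$ be its colimit, with maps $j_s:P_s\to Q$. They satisfy $j_s|P_u=j_ug_{us}$.

The $j_s$ agree on $a$ and induce a strong embedding of $M_Y$, which we may take to be an inclusion. Let $b=j_s(a)$ and $q=\mathrm{tp}(b/M_Y;Q)$. Then $j_s[P_s]=Q_s$, so $q|s=p|s$. The maps $t_sg\mapsto j_sg$ give an isomorphism $T\to T_q$. ∎

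### Continuity of types on a club

We recall the notions used in case (b). A model $N'\ge N$ is *universal over* $N$ if every extension of $N$ of size $|N|$ embeds into $N'$ over $N$. For $A\le N$ of size $\theta$, a type $r\in S(N)$ *$\theta$-splits over* $A$ if there are $C_1,C_2$ of size $\theta$ with $A\le C_i\le N$, and an isomorphism $h:C_1\to C_2$ over $A$, such that $h(r|C_1)\ne r|C_2$.

A class as in (b) is *$\theta$-superstable* if it is stable in $\theta$ and has the following property. Whenever $\delta<\theta^+$ is a limit and $(A_i)_{i<\delta}$ is a chain of models of size $\theta$ with $A_{i+1}$ universal over $A_i$, every type over $\bigcup_i A_i$ does not $\theta$-split over some $A_i$.

We use two standard facts, valid under amalgamation, joint embedding and no maximal models.

- **(F1)** Stability in $\kappa\ge\mathrm{LS}(\mathcal K)$ gives every model of size $\kappa$ a universal extension of size $\kappa$ (see [GV]).
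- **(F2)** Under stability in $\theta$, every type over a model of size $\ge\theta$ does not $\theta$-split over some submodel of size $\theta$ [Sh3, Claim 3.3].

**Lemma 3.2.** Assume (a) or (b), and suppose $\theta$-tameness holds over all models of size $<\lambda$. Let $Y\subseteq M$ have regular size $\mu$, where $\theta<\mu\le\lambda$. Let $(Y_\alpha)$ be a filtration of $Y$ with $|Y_0|\ge\theta$. Then for club many limits $\delta<\mu$:

> if $q\in S(M_{Y_\delta})$ and $q|Y_\alpha=p|Y_\alpha$ for all $\alpha<\delta$, then $q=p|Y_\delta$.

*Proof in case (a).* For finite tuples $c,d$ in $P_Z$, write $c\sim_Zd$ if some element of $G(Z)$ sends $c$ to $d$. If $Z\subseteq Z'$, then $c\sim_{Z'}d$ implies $c\sim_Zd$.

Each $P_s$ is countable. So we can choose a countable $F(s)$, with $s\subseteq F(s)\subseteq Y$, having this property: if $c,d$ are tuples in $P_s$ and $c\not\sim_Zd$ for some countable $Z$ with $s\subseteq Z\subseteq Y$, then $c\not\sim_{F(s)}d$. Consequently, if $Z\subseteq Z'\subseteq Y$ are countable and $Z$ is $F$-closed, then
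$$c\sim_Zd\ \Longrightarrow\ c\sim_{Z'}d.\tag{$**$}$$

Let $\delta$ be a limit of indices $\alpha$ for which $Y_\alpha$ is $F$-closed, and let $q$ be as in the statement. By tameness below $\lambda$, it suffices to show $q|Z=p|Z$ for every countable $F$-closed $Z\subseteq Y_\delta$. This is immediate if $\operatorname{cf}\delta>\omega$.

Otherwise choose $\alpha_n$ increasing to $\delta$ with each $Y_{\alpha_n}$ $F$-closed. Put $Z_n=Z\cap Y_{\alpha_n}$. Each $Z_n$ is $F$-closed, and $T_q(Z_n)\ne\emptyset$.

Let $f\in T_q(Z_n)$, let $c$ be a finite tuple in $P_{Z_n}$, and let $m\ge n$. For any $f'\in T_q(Z_m)$ we have $c\sim_{Z_n}f'^{-1}f(c)$. By $(**)$, some $g\in G(Z_m)$ satisfies $f'g(c)=f(c)$. Thus every finite part of $f$ extends to a member of $T_q(Z_m)$, for every $m\ge n$.

These finite parts therefore form a back-and-forth system between the countable structures $P_Z$ and $Q_Z$. Where defined, each of them fixes $M_Z$ and sends $a$ to $b$. The resulting isomorphism shows that $q|Z=p|Z$.

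*Proof in case (b).* We first record some familiar splitting arguments; compare [V3]. A *tower* is a chain $(N_\alpha)$ of models of size $\ge\theta$ with $N_{\alpha+1}$ universal over $N_\alpha$. A type is *based on* $N_\beta$ if it does not $\theta$-split over some $A\le N_\beta$ of size $\theta$.

**(T1)** *Every type $r$ over the union $N_\delta$ of a tower $(N_\alpha)_{\alpha<\delta}$ is based on some $N_\beta$ with $\beta<\delta$.*

If $\operatorname{cf}\delta>\theta$, use (F2). Otherwise let $(\alpha_i)_{i<\operatorname{cf}\delta}$ be continuous, increasing and cofinal in $\delta$, and suppose (T1) fails. Build a chain of models $A_i\le N_{\alpha_i}$ and models $W_i$ with $A_i\le W_i\le N_\delta$, all of size $\theta$, such that:

- $r|W_i$ $\theta$-splits over $A_i$;
- $A_{i+1}$ is universal over $A_i$ and contains $W_j\cap N_{\alpha_i}$ for all $j\le i$.

The second condition can be met because, by (F1), amalgamation and universality, $N_{\alpha_i+1}$ contains a universal extension of $A_i$ of size $\theta$. The union of the $A_i$ contains every $W_i$. So the restriction of $r$ to this union contradicts superstability.

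**(T2)** *If $N_{\beta+1}\le N'$, and $r,r'\in S(N')$ are based on $N_\beta$ and agree on $N_{\beta+1}$, then they agree on all submodels of size $\theta$.*

Choose one $A\le N_\beta$ of size $\theta$ over which neither type splits. Let $A\le C\le N'$ with $|C|=\theta$. Universality gives an embedding $h:C\to N_{\beta+1}$ over $A$. Then $h(r|C)=r|h[C]=r'|h[C]=h(r'|C)$.

**(T3)** *$\mathcal K$ is stable in every $\kappa\in[\theta,\lambda)$.*

We use induction on $\kappa>\theta$. Write a model of size $\kappa$ as the union of a chain $(M_\alpha)_{\alpha<\kappa}$ of smaller models of size $\ge\theta$. By amalgamation and (F1) there is a tower with $M_\alpha\le N_\alpha$ and $|N_\alpha|\le|M_\alpha|+|\alpha|$. Every type over the given model extends to the union of the tower. By (T1), (T2) and tameness below $\lambda$, a type over that union is determined by some $\beta<\kappa$ and its restriction to $N_{\beta+1}$. There are at most $\kappa$ such pairs.

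Now we prove the lemma. Using (T3), choose in the same way a tower $(N_\alpha)_{\alpha<\mu}$ of models of size $<\mu$ with $M_{Y_\alpha}\le N_\alpha$. Suppose there are counterexamples $q_\delta$ for stationarily many limits $\delta$. Extend each $q_\delta$ to $r_\delta\in S(N_\delta)$.

By (T1), Fodor's lemma and (T3), stationarily many $r_\delta$ are based on the same $N_\beta$ and have the same restriction to $N_{\beta+1}$. Take two such indices $\delta<\delta'$. By (T2) and tameness below $\lambda$, we have $r_{\delta'}|N_\delta=r_\delta$. Hence $q_\delta=q_{\delta'}|Y_\delta=p|Y_\delta$, a contradiction. ∎

### Conclusion of the proof

Let $p\ne q$ in $S(M)$ agree on all submodels of size at most $\theta$, with $\lambda=|M|$ least possible. Then $\lambda>\theta$. Form the system $G$ from $p$. The torsor $T_q$ is nontrivial on $M$. By minimality of $\lambda$, it is trivial on every subset of size $<\lambda$. So Lemma 2.1(1) gives:

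$$M\text{ is not the union of a chain of sets }X_\alpha\sqsubseteq M\text{ of size }<\lambda.\tag{$\dagger$}$$

By Lemmas 3.1 and 3.2, every $Y\subseteq M$ of regular size $\mu>\theta$ has a filtration sound at all limits $\delta<\mu$. If $\mu<\lambda$, this filtration is also sound at $\mu$. Indeed, every submodel of $M_Y$ of size at most $\theta$ lies in some $M_{Y_\alpha}$, and $\theta$-tameness holds over $M_Y$.

If $\lambda$ were singular, $G$ would therefore be sound, and so flabby by Theorem 2.4. Enumerate $M$ in order type $\lambda$. The closures of the initial segments under an operator witnessing flabbiness would contradict $(\dagger)$. Hence $\lambda$ is regular.

Apply Lemma 2.2 to $Y=M$. Its first alternative is excluded by $(\dagger)$, so there are $2^\lambda$ nonisomorphic torsors on $M$. By Lemma 3.1 they yield $2^\lambda$ distinct types over $M$, which is the maximum possible. ∎

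Together with (T3), this shows that under $\Phi$ a class as in Theorem A(b) is $\theta$-tame **if and only if** it is stable in all cardinals $\ge\theta$.

## 4. Proof of Theorem B

This section is in ZFC. We allow empty structures, and code sorts by unary predicates.

Let $B$ be the direct sum of $\sigma$ copies of $\mathbb F_2$. Let $\pi_i:B\to\mathbb F_2$, for $i<\sigma$, be the coordinate maps, and let $\pi_\sigma:B\to\mathbb F_2$ be the sum of the coordinates.

A *linear system* consists of disjoint sets $X,Y$ of unknowns, maps $\pi_i:Y\to X$ for $i\le\sigma$, and disjoint subsets $X_0,X_1\subseteq X$. A *solution* is a map $h$, sending $X$ to $\mathbb F_2$ and $Y$ to $B$, such that
$$h(\pi_iy)=\pi_ih(y)\quad(i\le\sigma),\qquad h|X_0=0,\qquad h|X_1=1.$$

**Lemma 4.1.** If $\kappa>\sigma$ is not $\sigma^+$-strongly compact, there is an unsolvable linear system all of whose subsystems of size $<\kappa$ are solvable.

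*Proof.* Suppose $W=P_\kappa(I)$ carries no fine $\sigma^+$-complete ultrafilter. Let $X$ be the power set of $W$. Let $Y$ be the set of sequences $y=(A_i)_{i<\sigma}$ of pairwise disjoint subsets of $W$, with $\pi_iy=A_i$ and $\pi_\sigma y=\bigcup_iA_i$. Put $X_1=\{W\}$. Let $X_0$ consist of those $A$ for which some $t\in I$ belongs to no member of $A$.

Given a subsystem of size $<\kappa$, choose such a $t$ for each of its members of $X_0$, and choose $w\in W$ containing all these $t$. Put $h(A)=1$ iff $w\in A$, and $h((A_i)_i)=(h(A_i))_i$. This solves the subsystem.

Suppose $h$ solves the whole system. For every disjoint sequence $(A_i)_{i<\sigma}$, only finitely many $h(A_i)$ are nonzero, and $h(\bigcup_iA_i)=\sum_ih(A_i)$. Call a set *null* if $h$ vanishes on all its subsets. The null sets form a proper ideal, closed under unions of $\sigma$ sets and containing $X_0$.

There is no infinite disjoint family of non-null sets. Hence some non-null $A$ cannot be split into two non-null sets. Then $\{C\subseteq W:A\setminus C\text{ is null}\}$ is a fine $\sigma^+$-complete ultrafilter, a contradiction. ∎

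### The class $\mathcal L_\sigma$, and (3)⇒(1)

A model of $\mathcal L_\sigma$ consists of:

- a linear system and a set $J$;
- surjections $\tilde X\to J\times X$ and $\tilde Y\to J\times Y$, with simply transitive actions of $\mathbb F_2$ and $B$, respectively, on their fibres, named by unary functions;
- for $i\le\sigma$, a map $\tilde\pi_i:\tilde Y\to\tilde X$ lying over $\mathrm{id}\times\pi_i$, with $\tilde\pi_i(z+v)=\tilde\pi_i(z)+\pi_i(v)$ for $v\in B$;
- an arbitrary subset $R\subseteq\tilde X$.

Order the models by substructure. A submodel is given by a subsystem and a subset of $J$, together with all fibres over them. So $\mathcal L_\sigma$ is an AEC with Löwenheim–Skolem number $\sigma$, and it admits intersections.

To amalgamate two models, take their union, disjointly over the base, and add the missing fibres. On each new $B$-fibre, define $\tilde\pi_i$ by sending one point to any point of the required fibre and extending equivariantly. Amalgamation over the empty model gives joint embedding.

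Suppose (1) fails. Regard the system of Lemma 4.1 as a model $M$ with $J=\emptyset$. For $\varepsilon\in\{0,1\}$ define $N_\varepsilon\ge M$ by
$$J=\{j\},\quad\tilde X=X\times\mathbb F_2,\quad\tilde Y=Y\times B,\quad R=(X_0\times\{0\})\cup(X_1\times\{\varepsilon\}),$$
with $\tilde\pi_i=\pi_i\times\pi_i$. Let $p_\varepsilon=\mathrm{tp}(j/M;N_\varepsilon)$.

For $M'\le M$, an isomorphism $\mathrm{cl}^{N_0}(M'j)\to\mathrm{cl}^{N_1}(M'j)$ fixing $M'\cup\{j\}$ must translate the fibre over each unknown $z$ by some element $h(z)$. Such translations preserve the $\tilde\pi_i$ and $R$ exactly when $h$ solves $M'$. So $p_0|M'=p_1|M'$ iff $M'$ is solvable. Hence (3) fails.

### The class $\mathcal S_\sigma$, and (4)⇒(1)

Let $V=\mathbb F_2\sqcup B$. Let $\mathcal R$ consist of the graphs of the maps $\pi_i$, for $i\le\sigma$, and the relations $D\times D$ for finite $D\subseteq V$. This is a set of $\sigma$ binary relations on $V$.

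We consider structures with three disjoint kinds of elements:

- *unknowns*;
- *constraints*, each having a label in $\mathcal R$, given by unary predicates, and two unknowns as arguments, given by two unary functions;
- *flags*, named $*$, $0$ or $1$ by unary predicates, with at most one flag of each name.

An assignment $h$ of values in $V$ to the unknowns *satisfies* a constraint with label $R$ and arguments $x,y$ if $(h(x),h(y))\in R$. A *solution* satisfies all the constraints. A *bound* on $x$ is a constraint with both arguments $x$ and a label $D\times D$; it says that $h(x)\in D$.

Let $\mathcal S_\sigma$ be the class of such structures, ordered by substructure, in which:

- **(S1)** every finite set of constraints is satisfiable;
- **(S2)** if flag $*$ is present, then flag $0$ or flag $1$ is present;
- **(S3)** if flags $0$ and $1$ are both present, then every unknown has a bound.

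These conditions are preserved by unions of chains. Any subset of a model extends to a submodel by adding the flags, the arguments of its constraints, and, if required, one bound for each unknown. So $\mathcal S_\sigma$ is an AEC with Löwenheim–Skolem number $\sigma$.

By (S1), (S3) and compactness of products of finite sets, **every model containing both flags $0$ and $1$ has a solution.**

*Stability.* Let $M\le N$ and $e\in N$. Let $A$ be the substructure consisting of $M$, the element $e$, the arguments of $e$ if it is a constraint, and all flags of $N$. There are at most $|M|+\sigma$ possibilities for $(A,e)$ up to isomorphism over $M$. We show that $(A,e)$ determines $\mathrm{tp}(e/M;N)$.

If $A$ lacks flag $0$ or flag $1$, then $A$ is itself a model, and the assertion is clear. Otherwise, suppose $N$ and $N'$ give the same $(A,e)$. They have solutions $h$ and $h'$. Form $A^*$ by adding to $A$, for each of its unknowns $x$, a new bound with $D=\{h(x),h'(x)\}$. Then $A^*$ and $N\cup A^*$ are solved by $h$, and $N'\cup A^*$ is solved by $h'$. So all three are models, and
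$$N\le N\cup A^*\ge A^*\le N'\cup A^*\ge N'.$$
Thus $\mathrm{tp}(e/M;N)=\mathrm{tp}(e/M;N')$. It follows that $|S(M)|\le|M|+\sigma$.

*Failure of tameness.* Suppose (1) fails. Write the system of Lemma 4.1 as a structure $M$ without flags. Use one constraint for each equation, and bounds for the conditions $h(x)\in\mathbb F_2$, $h|X_0=0$ and $h|X_1=1$. Then $M$ has no solution. Since $\kappa>\sigma$, every substructure of size $<\kappa$ has one. In particular, $M\in\mathcal S_\sigma$.

Let $N_\varepsilon$ be $M$ together with flags $*$ and $\varepsilon$. Let $p_\varepsilon$ be the type of flag $*$ over $M$ in $N_\varepsilon$.

If $M'\le M$ has a solution $h$, add all three flags to $M'$, and the bound $\{h(x)\}$ on each unknown $x$. The resulting model shows that $p_0|M'=p_1|M'$.

On the other hand, no extension of $M$ contains both flags $0$ and $1$. So an extension containing flag $*$ contains exactly one of them, and embeddings over $M$ preserve which one. Hence $p_0\ne p_1$, and (4) fails.

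### The remaining implications

Clearly (2) implies (3) and (4). For regular $\kappa$, (5) implies (3). Indeed, $\mathcal L_\sigma$ with its underlying-set functor is a category as in (5), and its $\kappa$-presentable objects are its models of size $<\kappa$. For completeness we give the two ultraproduct arguments, following [Bo] and [BTR].

**(1)⇒(2).** By [Bo, §4], $\sigma^+$-complete ultraproducts preserve the models and strong embeddings of an AEC with $\mathrm{LS}\le\sigma$, and diagonal embeddings are strong.

Suppose $p,q\in S(M)$ agree on all submodels of size $<\kappa$. For each $w\in P_\kappa(M)$ choose such a submodel $M_w\supseteq w$, and a finite zigzag of embeddings over $M_w$ joining fixed representatives of $p$ and $q$. Take a fine $\sigma^+$-complete ultrafilter on $P_\kappa(M)$. Almost all the zigzags have the same length. Their ultraproduct is a zigzag over the ultraproduct of the $M_w$. By fineness and coherence, that model contains the diagonal copy of $M$ as a strong submodel. So $p=q$.

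**(1)⇒(5).** Let $(\mathcal K,U)$ be the category and $\mathcal C$ the skeleton. Identify $\mathcal K$ with the category of presheaves on $\mathcal C$ whose categories of elements are $\sigma^+$-filtered [AR, Chapter 2].

A $\sigma^+$-complete ultrafilter is $(2^\sigma)^+$-complete. A diagram of size at most $\sigma$ in $\mathcal C$ has at most $2^\sigma$ cocones, so cocones chosen in the factors of an ultraproduct are almost all equal in $\mathcal C$. Hence these presheaves are closed under $\sigma^+$-complete ultraproducts.

Let $f_\varepsilon:M\to N_\varepsilon$ and $a_\varepsilon\in UN_\varepsilon$, for $\varepsilon=0,1$, define types that are equivalent over every $\kappa$-presentable $X\to M$. Let $I$ be the set of morphisms from objects of $\mathcal C$ to $M$. Since $\mathcal K$ is $\kappa$-accessible [BR, 4.1], the members of any $w\in P_\kappa(I)$ factor through one such $X$. So there are $h^w_\varepsilon:N_\varepsilon\to N^w$ that identify $a_0$ with $a_1$ and satisfy $h_0^wf_0g=h_1^wf_1g$ for all $g\in w$.

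Let $N$ be the ultraproduct of the $N^w$ by a fine $\sigma^+$-complete ultrafilter, with induced maps $h_\varepsilon:N_\varepsilon\to N$. Fineness gives $h_0f_0=h_1f_1$.

Choose $A_\varepsilon\to N_\varepsilon$, with $A_\varepsilon\in\mathcal C$, and $x_\varepsilon\in UA_\varepsilon$ mapping to $a_\varepsilon$. Since $U$ preserves directed colimits, for each $w$ some cospan $A_0\to A^w\leftarrow A_1$ in $\mathcal C$, lying over $N^w$, identifies $x_0$ with $x_1$. Almost all these cospans are equal, so that cospan lies over $N$. Therefore $Uh_0(a_0)=Uh_1(a_1)$, and the types are equivalent. ∎
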